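\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\begin{document}

\title[The Levi Problem for Nonunimodular Groups]
{The Levi Problem and the $G$-Fredholm Property\\ for Nonunimodular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\ge2$ with nonempty smooth boundary $bM$, and let $\bar M=M\cup bM$ lie in a complex manifold $\tilde M$ of the same dimension. The {\it Levi problem} asks for holomorphic functions on $M$ which become singular at $bM$. If $\bar M$ is compact and strongly pseudoconvex, such functions exist by a theorem of Grauert \cite{Gr}. Kohn's proof \cite{FK} derives this from the Fredholm property of the $\dbar$-Neumann Laplacian $\square$.

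Now let a Lie group $G$ act freely and properly on $\tilde M$ by biholomorphisms preserving $\bar M$, with $X=\bar M/G$ compact. If $bM$ is strongly pseudoconvex, we call $M$ a {\it strongly pseudoconvex $G$-manifold}. An invariant Hermitian metric defines the Bergman space $L^2\mathcal O(M)$ of square-integrable holomorphic functions, which does not depend on the metric chosen. When $G$ is unimodular, von Neumann's dimension can replace the ordinary one in Kohn's argument, and $\square$ is $G$-Fredholm \cite{GHS,P1}. When $G$ is not unimodular this tool is lost, and Gromov, Henkin and Shubin \cite{GHS} gave an example with $n=2$, $\dim G=3$ and $L^2\mathcal O(M)=\{0\}$.

Their example is Stein. It therefore leaves open whether Grauert's theorem itself, with no growth condition, holds on $G$-manifolds. It also leaves open what makes the Bergman space vanish. We answer the first question negatively.

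\begin{theorem}\label{fail}
For every $n\ge2$ there are a connected solvable Lie group $G$ and a strongly pseudoconvex $G$-manifold $M$ which is a domain in $\C^n$ and on which every holomorphic function is the restriction of an entire function. In particular no holomorphic function is singular at any point of $bM$, and all bounded holomorphic functions are constant.
\end{theorem}

\begin{corollary}\label{quot}
In every dimension $n\ge2$ there is a uniformly strongly pseudoconvex manifold of bounded geometry, lying within bounded distance of its boundary, on which all holomorphic functions are constant.
\end{corollary}

For the second question, let $G$ be connected and nonunimodular and let $A$ be the kernel of its modular function. Since $G/A\cong\R$, the group $A$ is connected and $G=A\rtimes\R$. Let $g_\tau=\exp(\tau T)$ be the second factor and let $B$ be the restriction of ${\rm ad}\,T$ to the Lie algebra $\fa$ of $A$. We choose the sign of $T$ so that $b={\rm tr}\,B>0$. We say that $G$ is {\it expanding} if $A$ is abelian and all eigenvalues of $B$ have positive real part.

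\begin{theorem}\label{main}
Let $G$ be connected and nonunimodular with $A$ abelian, and let $M$ be a strongly pseudoconvex $G$-manifold. Then $L^2\mathcal O(M)=\{0\}$ if and only if $G$ is expanding and $\dim_\C M=\dim_\R A$. In all other cases $L^2\mathcal O(M)$ contains a function which is unbounded near every point of $bM$.
\end{theorem}

Thus for these groups the obstruction occurs in one dimension only. For the $ax+b$ group it never occurs, since $\dim A=1<n$. The group $A$ is abelian whenever $\dim G\le3$, and this leads to a complete answer for surfaces.

\begin{theorem}\label{surf}
Let $G$ be connected and nonunimodular and let $M$ be a strongly pseudoconvex $G$-manifold with $n=2$. Either $L^2\mathcal O(M)$ contains a function unbounded near every point of $bM$, or $L^2\mathcal O(M)=\{0\}$ and $M$ is one of the tubes $M(\alpha,c,j)$ of Section 6. For $j=1$ this tube is a convex domain. For $j\ge2$ all its holomorphic functions are pulled back from entire functions on $\C^2$.
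\end{theorem}

The analytic basis of Theorem \ref{main} is a $G$-Fredholm property for expanding groups. In Section 2 we define $\dim_G$ for these groups as an integrated multiplicity. Let $t$ be a smooth $A$-invariant function on $\bar M$ with $t(g_\tau x)=t(x)+\tau$, and let $\square_s$ be the $\dbar$-Neumann Laplacian for the weight $e^{-2st}$. This weight transforms by a power of the modular function.

\begin{theorem}\label{fred}
Let $G$ be expanding and let $M$ be a strongly pseudoconvex $G$-manifold. There is a closed discrete set $\Sigma\subset\R$ such that for $s\notin\Sigma$ and $q>0$ the operator $\square_s$ on $(p,q)$-forms is $G$-Fredholm. More precisely, for some $\lambda>0$ its spectral subspace for $[0,\lambda)$ has bounded multiplicity.
\end{theorem}

\begin{rem}{\rm Theorem \ref{gap} below solves the Levi problem for a further class of Lie groups, including all those with a center of positive dimension. We do not decide the existence of $L^2$ holomorphic functions for every nonunimodular group. The Iwasawa subgroup of $SU(2,1)$, for instance, is not covered.}\end{rem}

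For discrete groups the Levi problem was solved in $L^2$ in \cite{GHS}, and Brudnyi \cite{Br} treated arbitrary coverings of compact strongly pseudoconvex manifolds. Perez proved the $G$-Fredholm property for unimodular Lie groups in \cite{P1}. In \cite{P2} he deduced that the Bergman space is large under a local condition on the action, which Della Sala and Perez \cite{DSP} verified when an orbit is complex-tangential at a boundary point. It is pointed out in \cite{P2} that \cite{GHS} also has a nonunimodular example with many holomorphic functions, so that unimodularity cannot be the exact dividing line. We know of no earlier failure of Grauert's theorem on a $G$-manifold.

Several of our tools come from elsewhere. The use of weights outside a discrete set on a cylindrical end follows Lockhart and McOwen \cite{LM} and, for complexes, Taubes \cite{T}. The Fredholm property of $\square$ on invariant forms was studied in \cite{P3}. Our tubes resemble the affine structures obtained by inserting Hopf annuli, {\it cf.} \cite{ST}.

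Section 2 sets up the Fourier transform along an abelian normal subgroup. Section 3 gives estimates for the $\dbar$-Neumann problem at a fixed frequency. In Section 4 we prove Theorem \ref{fred} and in Section 5 we prove Theorem \ref{main}. Section 6 treats tubes and proves Theorem \ref{fail}, Corollary \ref{quot} and Theorem \ref{surf}.

\section{Preliminaries}

Throughout, $M$ is a strongly pseudoconvex $G$-manifold and $G$ acts on the left. We identify elements of the Lie algebra $\mathfrak g$ with the vector fields they generate. The operator $\dbar$ is the maximal one in $L^2$. Its Hilbert space adjoint $\dbar^*$ is therefore the closure of the formal adjoint $\vartheta$ from forms with compact support in the interior $M$. We put
\[\mathcal D=\Dom\dbar\cap\Dom\dbar^*,\qquad Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2.\]

For the moment $G$ is any Lie group and $A$ is a closed, connected, abelian, normal subgroup of dimension $m\ge1$. Let $Y=\bar M/A$ and write the invariant volume as $da\,d\nu$, where $da$ is a Haar measure on $A$ and $\nu$ is a measure on $Y$. We regard the dual group $\hat A$ as a closed cocompact subgroup of $\fa^*$, by $\eta(\exp\xi)=e^{i\langle\eta,\xi\rangle}$.

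For $\eta\in\hat A$, let $L^2_\eta$ be the space of forms $v$ on $M$ such that
\[a^*v=\eta(a)v\quad(a\in A),\qquad \|v\|^2=\int_Y|v|^2d\nu<\infty.\]
Let $\dbar_\eta$ be the maximal realization of $\dbar$ in $L^2_\eta$. Its adjoint is the closure of $\vartheta$ from smooth forms supported over compact subsets of the interior of $Y$. Define $\mathcal D_\eta$ and $Q_\eta$ as above. These descriptions of the domains show that if $v\in\mathcal D_\eta$ and $\chi\in C_c^\infty(\bar M)$, then
\begin{equation}\label{cut}
\chi v\in\mathcal D,\qquad Q(\chi v)\le C_\chi\big(Q_\eta(v)+\|v\|^2\big),
\end{equation}
with $C_\chi$ independent of $\eta$.

The transform $\hat u_\eta=\int_A\overline{\eta(a)}\,a^*u\,da$ identifies $L^2(M)$ with $\int^\oplus L^2_\eta\,d\eta$. The graph of $\dbar$ is the orthogonal complement of the pairs $(-\vartheta\phi,\phi)$ with $\phi$ a test form, and likewise for $\dbar_\eta$. Hence $\dbar=\int^\oplus\dbar_\eta\,d\eta$, and $\square$ and its spectral projections decompose accordingly. In particular the Bergman projection is $\Pi=\int^\oplus\Pi_\eta\,d\eta$, where $\Pi_\eta$ projects onto the holomorphic functions in $L^2_\eta$.

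For $g\in G$ put $\eta^g=\eta\circ{\rm Ad}_g$. The pull-back $g^*$ maps $L^2_\eta$ onto $L^2_{\eta^g}$, commutes with $\dbar$ and $\dbar^*$, and multiplies all norms by one constant.

If $\beta$ is a smooth real function on $Y$ with bounded gradient, we write
\[\dbar_{\eta,\beta}=e^{-\beta}\dbar_\eta e^\beta=\dbar_\eta+\dbar\beta\wedge\]
and let $Q_{\eta,\beta}$ be the associated form. This is the $\dbar$-Neumann problem for the weight $e^{-2\beta}$, carried over to the unweighted space. The perturbation is bounded, so the domain is still $\mathcal D_\eta$, and \eqref{cut} holds with $Q_{\eta,\beta}$ in place of $Q_\eta$.

Suppose now that $G$ is expanding and that $A$ is the kernel of the modular function. Then $A\cong\R^m$, because a torus in $A$ would give $B$ the eigenvalue $0$. So $G$ is contractible and $\bar M\cong G\times X$. Writing group elements as $a\,g_t$, we obtain functions $a:\bar M\to\fa$ and $t:\bar M\to\R$ with
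\begin{equation}\label{coord}
a\circ g_\tau=e^{\tau B}a,\qquad t\circ g_\tau=t+\tau,\qquad Y=\R\times X,\qquad d\nu=e^{-bt}dt\,dx.
\end{equation}
Here $dx$ is a smooth positive measure on $X$. Any $t$ as in the introduction arises from such a trivialization. Choose a Euclidean norm on $\fa^*$ and $\kappa>0$ such that
\begin{equation}\label{lyap}
|\eta^{g_\tau}|\ge e^{\kappa\tau}|\eta|\qquad(\tau\ge0).
\end{equation}
Every nonzero orbit in $\fa^*$ then meets the unit sphere $S$ exactly once.

A closed $G$-invariant subspace $L\subset L^2(M,\Lambda^{p,q})$ has the form $\int^\oplus L_\eta\,d\eta$. Up to a null set, $\dim_\C L_\eta$ is constant on orbits and so is a function on $S$. It is the {\it multiplicity} in $L$ of the representation of $G$ induced from $\eta$.

\begin{definition}
For expanding $G$ put $\dim_GL=\int_S\dim_\C L_\eta\,dS(\eta)$. As in \cite{P1}, an invariant operator is $G$-Fredholm if its kernel has finite $G$-dimension and its image contains a closed invariant subspace of finite $G$-codimension.
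\end{definition}

\section{The $\dbar$-Neumann Problem}

We use Kohn's subelliptic estimate in its local form. For each compact $Z\subset\bar M$ there is a $C$ such that
\begin{equation}\label{kohn}
\|u\|_{1/2}^2\le C\big(Q(u)+\|u\|^2\big)
\end{equation}
for all $(p,q)$-forms $u\in\mathcal D$ with $q>0$ supported in $Z$. Here $\|\cdot\|_{1/2}$ is the Sobolev norm. See \cite[Theorem 2.4.4, Corollary 3.2.12]{FK} for smooth forms, and \cite[Lemma 4.1]{P1} for their density in $\mathcal D$. No property of $G$ is involved.

\begin{lemma}\label{sign}
Let $\chi\in C_c^\infty(\bar M)$. There are a compact $Z\subset\bar M$ and a constant $C$ with the following property. If $v$ is a $(p,q)$-form with $q>0$ and $\chi v\in\mathcal D$, and if $(\exp\xi)^*v=-v$ for some $\xi\in\mathfrak g$ with $|\xi|\le1$, then
\[\|\chi v\|^2\le C|\xi|\big(Q(\chi v)+\|v\|^2_{L^2(Z)}\big).\]
\end{lemma}

\begin{proof}
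Put $g=\exp\xi$ and $u=\chi v$, and let $Z$ contain the supports of all the functions $g^*\chi$. Then
\[2u=(u-g^*u)+(\chi-g^*\chi)v.\]
Interpolation between $L^2$ and $H^1$ gives $\|u-g^*u\|^2\le C|\xi|\,\|u\|^2_{1/2}$. The last term has norm at most $C|\xi|\,\|v\|_{L^2(Z)}$. Now apply \eqref{kohn}.
\end{proof}

Since $G/A$ acts properly and cocompactly on $Y$, there is a real $\theta\in C_c^\infty(Y)$ whose translates $\theta_g=\theta\circ g^{-1}$ satisfy $\int_{G/A}\theta_g^2\,dg=1$, where $dg$ is a left Haar measure.

\begin{lemma}\label{freq}
For each $\beta$ there is a $C$ such that, for all $\eta\in\hat A$ and all $(p,q)$-forms $v\in\mathcal D_\eta$ with $q>0$,
\[\int_{G/A}|\eta^g|\,\|\theta_gv\|^2\,dg\le C\big(Q_{\eta,\beta}(v)+\|v\|^2\big).\]
\end{lemma}

\begin{proof}
We may take $\beta=0$. Suppose first that $v$ is supported over ${\rm supp}\,\theta$. Choose a real $\chi\in C_c^\infty(\bar M)$ with $\int_A\chi(ax)^2da=1$ over that set, so that $\|\chi v\|=\|v\|$. If $|\eta|\ge\pi$, take $\xi\in\fa$ with $|\xi|=\pi/|\eta|$ and $\langle\eta,\xi\rangle=\pi$. Lemma \ref{sign} and \eqref{cut} give
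\[|\eta|\,\|v\|^2\le C\big(Q_\eta(v)+\|v\|^2\big).\]
This is trivial for $|\eta|<\pi$. For general $v$, apply it to $g^*(\theta_gv)\in\mathcal D_{\eta^g}$. We get
\[|\eta^g|\,\|\theta_gv\|^2\le C\big(Q_\eta(\theta_gv)+\|\theta_gv\|^2\big).\]
The function $\int|d\theta_g|^2dg$ is continuous and invariant, hence bounded. Integration in $g$ finishes the proof.
\end{proof}

The next lemma passes from $(0,1)$-forms to functions.

\begin{lemma}\label{count}
Suppose that $Q_{\eta,\beta}(v)\ge\lambda\|v\|^2$ on a subspace of codimension at most $r$ of the $(0,1)$-forms in $\mathcal D_\eta$. Then there is a space $E$ of functions with $\dim E\le r$ such that
\[{\rm dist}(f,\ker\dbar_{\eta,\beta})^2\le\lambda^{-1}\|\dbar_{\eta,\beta}f\|^2\qquad(f\in\Dom\dbar_{\eta,\beta},\ f\perp E).\]
\end{lemma}

\begin{proof}
Write $d=\dbar_{\eta,\beta}$ and let $E$ be the spectral subspace of $d^*d$ on functions for the open interval $(0,\lambda)$. The inequality is then the spectral theorem. For $0\ne f\in E$, the form $v=df$ is a nonzero element of $\mathcal D_\eta$ and $Q_{\eta,\beta}(v)=\|d^*df\|^2<\lambda\|v\|^2$. Hence $\dim E=\dim dE\le r$.
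\end{proof}

\section{The $G$-Fredholm Property of $\square$}

In this section $G$ is expanding. At a fixed frequency $\eta\neq0$ we have a problem on the cylinder $Y=\R\times X$. As $t\to+\infty$ the local frequency $\eta^{g_t}$ is large and Lemma \ref{freq} applies. As $t\to-\infty$ it tends to zero, and the problem approaches the one with $\eta=0$. We treat this limit first.

The $G$-invariant forms are the sections of a vector bundle over $X$. Let $\mathsf e$ denote exterior multiplication by the invariant form $\dbar t$. For $\sigma\in\C$, define on invariant forms
\[d_\sigma w=e^{-\sigma t}\dbar(e^{\sigma t}w)=d_0w+\sigma\,\mathsf ew.\]
We take the maximal realization in $L^2(X)$, so $d_\sigma^2=0$. The space $\mathcal D_X=\Dom d_\sigma\cap\Dom d_\sigma^*$ does not depend on $\sigma$. Put $q_\sigma(w)=\|d_\sigma w\|^2+\|d_\sigma^*w\|^2$.

By \eqref{coord}, the formula $v=e^{bt/2}\int e^{i\mu t}w_\mu\,d\mu/\sqrt{2\pi}$ identifies $L^2_0$ with $L^2(\R,d\mu)\otimes L^2(X)$. It turns $\dbar+s\,\mathsf e$ into the family $d_{s+b/2+i\mu}$, and the formal adjoint into the family of formal adjoints. Consequently, if $v\in\mathcal D_0$, then $w_\mu\in\mathcal D_X$ for almost every $\mu$ and
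\begin{equation}\label{planch}
Q_{0,st}(v)=\int_\R q_{s+b/2+i\mu}(w_\mu)\,d\mu.
\end{equation}

\begin{lemma}\label{param}
In bidegrees $(p,q)$ with $q>0$, the inclusion $\mathcal D_X\subset L^2(X)$ is compact and
\[|\im\sigma|\,\|w\|^2\le C\big(q_\sigma(w)+\|w\|^2\big)\qquad(w\in\mathcal D_X),\]
where $C$ stays bounded when $\re\sigma$ does.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\bar M)$ which does not vanish identically on any orbit. Then $\|\chi w\|$ and $\|w\|$ are equivalent norms on invariant forms. Let $\mu=\im\sigma$ and $v=e^{i\mu t}w$. As in \eqref{cut}, we have $\chi v\in\mathcal D$ and $Q(\chi v)\le C(q_\sigma(w)+\|w\|^2)$, with $C$ controlled by $\re\sigma$. Taking $\sigma=0$, we obtain compactness from \eqref{kohn} and Rellich's theorem. Since $g_\tau^*v=-v$ for $\tau=\pi/\mu$, Lemma \ref{sign} gives the inequality for large $|\mu|$. It is trivial for bounded $\mu$.
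\end{proof}

\begin{lemma}\label{zero}
There is a closed discrete set $\Sigma\subset\R$ such that for each $s\notin\Sigma$ there is a $c>0$ with
\[Q_{0,st}(v)\ge c\|v\|^2\]
for all $(p,q)$-forms $v\in\mathcal D_0$ with $q>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{param} we can fix $\sigma_0$ such that $q_{\sigma_0}(w)\ge\|w\|^2$ in all degrees $q>0$. In these degrees the Laplacian of $d_{\sigma_0}$ has a compact inverse $N$, which commutes with $d_{\sigma_0}$. The operator $H=d_{\sigma_0}^*N$ is compact because $\|Hw\|^2\le\langle Nw,w\rangle$. On $\Dom d_{\sigma_0}$ in degree $q>0$ we have $d_{\sigma_0}H+Hd_{\sigma_0}=I$, and therefore
\[d_\sigma H+Hd_\sigma=I+(\sigma-\sigma_0)\mathcal K,\qquad\mathcal K=\mathsf eH+H\mathsf e.\]
The operator $\mathcal K$ is compact. So $I+(\sigma-\sigma_0)\mathcal K$ is injective for $\sigma$ outside a closed discrete set.

Fix such a $\sigma$. By the last identity, $I+(\sigma-\sigma_0)\mathcal K$ maps the closed subspace $\ker d_\sigma$ into ${\rm im}\,d_\sigma\subset\ker d_\sigma$. By the Fredholm alternative it maps $\ker d_\sigma$ onto itself. Thus $\ker d_\sigma={\rm im}\,d_\sigma$, and $q_\sigma(w)=0$ forces $w=0$.

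It follows that the set $\Sigma'$ of those $\sigma$ for which $q_\sigma$ has a nonzero null vector in some bidegree with $q>0$ is closed and discrete. By Lemma \ref{param} it is bounded in each vertical strip. Hence $\Sigma=\{\re\sigma-b/2\mid\sigma\in\Sigma'\}$ is closed and discrete.

Let $s\notin\Sigma$. We claim that $q_\sigma(w)\ge c\|w\|^2$ uniformly on the line $\re\sigma=s+b/2$. Otherwise there are $\sigma_k$ on this line and unit vectors $w_k$ with $q_{\sigma_k}(w_k)\to0$. By Lemma \ref{param}, along a subsequence $\sigma_k\to\sigma$ and $w_k\to w$ in $L^2(X)$. The operators are closed, so $q_\sigma(w)=0$, a contradiction. Now use \eqref{planch}.
\end{proof}

\begin{theorem}\label{unif}
Let $s\notin\Sigma$, and let $\beta$ be a smooth function of $t$ with bounded derivative such that $\beta'=s$ for $t\le-1$. There are $\lambda>0$ and $r<\infty$ such that for every $\eta\in S$ and every $q>0$ the inequality $Q_{\eta,\beta}(v)\ge\lambda\|v\|^2$ holds on a subspace of codimension at most $r$ of the $(p,q)$-forms in $\mathcal D_\eta$.
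\end{theorem}

\begin{proof}
All constants below are independent of $\eta\in S$.

If $v$ is supported in $\{t\ge R\}$ and $R$ is large, then Lemma \ref{freq} and \eqref{lyap} give $Q_{\eta,\beta}(v)\ge\|v\|^2$.

Suppose next that $v$ is supported in $\{t\le-R\}$. Multiplication by $e^{-i\langle\eta,a\rangle}$ takes $L^2_\eta$ to $L^2_0$ and turns $\dbar_\eta$ into $\dbar_0+i\dbar\langle\eta,a\rangle\wedge$. The form $d\langle\eta,a\rangle$ is $A$-invariant, so \eqref{coord} and \eqref{lyap} give
\[|d\langle\eta,a\rangle|\le C|\eta^{g_t}|\le Ce^{\kappa t}\qquad(t\le0).\]
By Lemma \ref{zero}, $Q_{\eta,\beta}(v)\ge\frac c4\|v\|^2$ if $R$ is large.

Fix such an $R$ and put $\lambda_0=\min(1,c/4)$. Choose smooth functions of $t$ with $\theta_-^2+\theta_0^2+\theta_+^2=1$, where $\theta_\pm$ is supported in $\{\pm t\ge R\}$, $\theta_0$ has compact support, and all derivatives $\theta_\pm'$ are at most $\delta$ in modulus. For any $v\in\mathcal D_\eta$,
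\[\lambda_0\big(\|\theta_-v\|^2+\|\theta_+v\|^2\big)\le2Q_{\eta,\beta}(v)+C\delta^2\|v\|^2.\]
With $\delta$ small this gives
\begin{equation}\label{middle}
\|v\|^2\le4\lambda_0^{-1}Q_{\eta,\beta}(v)+2\|\theta_0v\|^2.
\end{equation}

Take a real $\chi\in C_c^\infty(\bar M)$ with $\int_A\chi(ax)^2da=1$ over ${\rm supp}\,\theta_0$, and put $u=\chi\theta_0v$. Then $\|u\|=\|\theta_0v\|$. By \eqref{cut} and \eqref{kohn},
\[\|u\|_{1/2}^2\le C_1\big(Q_{\eta,\beta}(v)+\|v\|^2\big).\]
By Rellich's theorem there is a finite-dimensional space $F$ of forms such that $\|u\|^2\le(4C_1)^{-1}\|u\|_{1/2}^2$ whenever $u\perp F$ is supported in ${\rm supp}\,\chi$. The condition $\chi\theta_0v\perp F$ defines a subspace of codimension at most $r=\dim F$. On it, \eqref{middle} gives $\|v\|^2\le(8\lambda_0^{-1}+1)Q_{\eta,\beta}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fred}]
Take $\beta=st$ in Theorem \ref{unif}. The operator $\dbar+s\,\mathsf e$ is $G$-invariant, so the conclusion holds for all $\eta\ne0$ with the same $\lambda$ and $r$. Let $P$ be the spectral projection of $\square_s$ for $[0,\lambda)$. By the minimax principle, almost every fiber of $P$ has rank at most $r$, so $\dim_G{\rm im}\,P<\infty$. Finally $\ker\square_s\subset{\rm im}\,P$ and ${\rm im}(1-P)\subset{\rm im}\,\square_s$.
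\end{proof}

\section{The Bergman Space}

We return to an arbitrary $G$ with a closed, connected, abelian, normal subgroup $A$ of dimension $m\ge1$.

\begin{lemma}\label{real}
The $A$-orbits in $bM$ are totally real. In particular $m\le n$.
\end{lemma}

\begin{proof}
Let $\rho$ be an $A$-invariant defining function. For $\xi,\xi'\in\fa$ the functions $d^c\rho(\xi)$ and $d^c\rho(\xi')$ are $A$-invariant and $[\xi,\xi']=0$. Hence $dd^c\rho(\xi,\xi')=0$. If $\xi'=J\xi$ at a point of $bM$, then $\xi$ is complex-tangential there and the Levi form vanishes on it. So $\xi=0$ at that point, and $\xi=0$ in $\fa$ because the action is free.
\end{proof}

We now construct almost holomorphic functions of a prescribed frequency. Their number is where the comparison of $n$ with $m$ enters.

\begin{lemma}\label{peak}
Every point of $bM/A$ has arbitrarily small neighborhoods $U\subset Y$ with the following property. There are an open ball $W\subset\fa^*$, an $\epsilon>0$ and constants $C_d$ such that, whenever $d\ge0$ and $\eta=k\ell\in\hat A$ with $k>0$ and $\ell\in W$, the domain of $\dbar_\eta$ contains a space $F_{\eta,d}$ of functions supported over $U$ with
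\[\dim F_{\eta,d}=\binom{n-m+d}{d},\qquad\|\dbar f\|\le C_de^{-\epsilon k}\|f\|\quad(f\in F_{\eta,d}).\]
\end{lemma}

\begin{proof}
By Lemma \ref{real}, the $(1,0)$-parts of a basis $\xi_1,\dots,\xi_m$ of $\fa$ are commuting holomorphic vector fields which are independent at the given boundary point. So there are holomorphic coordinates $(z,w)\in\C^m\times\C^{n-m}$ centered there, with $z=x+iy$ and $\xi_j=\partial/\partial x_j$. Then $(y,w)$ are coordinates on $\tilde M/A$.

Choose a defining function $\rho(y,w)$ which is strictly plurisubharmonic at $0$, and let $\rho_2$ be its quadratic part. The form $\rho_2(y,0)$ is positive definite. Completing the square, we have
\[\rho_2(y,w)=\rho_2(y-\im Lw,0)+\rho_2'(w)\]
with $L$ complex linear. We replace $z$ by $z-Lw$, and so may assume $L=0$. Then $\rho_2'$ is strictly plurisubharmonic, hence it is a positive Hermitian form plus the real part of a holomorphic quadratic. (This is the quadratic case of Kiselman's minimum principle \cite{Ki}.) We conclude that there are $\ell_0\in\fa^*$ and a holomorphic polynomial $h(w)$ with $h(0)=0$ such that the functions $P_\ell=i\langle\ell,z\rangle+h(w)$ satisfy
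\[\re P_{\ell_0}\le\rho-c(|y|^2+|w|^2)\le-c(|y|^2+|w|^2)\quad\text{on $\bar M$ near $0$}.\]

Let $U$ be a small neighborhood of $0$ in $Y$ and let $\psi\in C_c^\infty(U)$ equal $1$ near $0$. For some $\epsilon>0$ we have $\re P_{\ell_0}\le-4\epsilon$ on ${\rm supp}\,d\psi$. On some small ball $U'$ in the interior of $\{\psi=1\}$ we have $\re P_{\ell_0}\ge-\epsilon$. For $\ell$ in a small ball $W$ about $\ell_0$, it follows that
\[\re P_\ell\le-3\epsilon\ \text{ on }{\rm supp}\,d\psi,\qquad\re P_\ell\ge-2\epsilon\ \text{ on }U'.\]
Let $F_{\eta,d}$ consist of the functions $f=\psi e^{kP_\ell}\varphi(w)$, with $\varphi$ a holomorphic polynomial of degree at most $d$, extended by $a^*f=\eta(a)f$. With any fixed norm on these polynomials, $\|\dbar f\|\le Ce^{-3\epsilon k}|\varphi|$ and $\|f\|\ge C^{-1}e^{-2\epsilon k}|\varphi|$.
\end{proof}

\begin{lemma}\label{baire}
Suppose that every point of $bM/A$ has arbitrarily small neighborhoods $U$ such that $\|\Pi_\eta1_U\|\ge1/2$ for all $\eta$ in a subset of $\hat A$ of infinite measure. Then some function in $L^2\mathcal O(M)$ is unbounded near every point of $bM$.
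\end{lemma}

\begin{proof}
Let $K(x)=\sup\{|F(x)|^2\mid F\in L^2\mathcal O(M),\ \|F\|\le1\}$ be the Bergman kernel on the diagonal. A boundary point has arbitrarily small neighborhoods $V\cong A_0\times U$ in $\bar M$, with $A_0\subset A$ open and bounded and $U$ as in the hypothesis. An orthonormal basis $(\phi_i)$ of $L^2(A_0)$ satisfies $\sum_i|\hat\phi_i(\eta)|^2=|A_0|$ for every $\eta$. Computing the Hilbert--Schmidt norm in a product basis of $L^2(V)$, we find
\[\int_VK=\|\Pi1_V\|_{HS}^2=|A_0|\int_{\hat A}\|\Pi_\eta1_U\|_{HS}^2\,d\eta=\infty.\]
So $K$ is unbounded on $V\cap M$. By the Banach--Steinhaus theorem, the functions in $L^2\mathcal O(M)$ which are bounded on $V\cap M$ form a meager set. Countably many $V$ form a neighborhood basis at all points of $bM$, and Baire's theorem applies.
\end{proof}

We will use the fact that, for any open ball $W\subset\fa^*$ and any $k_0$, the set $\hat A\cap\{k\ell\mid\ell\in W,\ k\ge k_0\}$ has infinite measure. This holds because $\hat A$ is cocompact in $\fa^*$.

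\begin{theorem}\label{gap}
Let $G$ be any Lie group with a closed, connected, abelian, normal subgroup $A$ of positive dimension. Suppose that every open ball in $\fa^*$ contains a ball $W$ with $\inf\{|\ell^g|\mid\ell\in W,\ g\in G\}>0$. Then on every strongly pseudoconvex $G$-manifold some function in $L^2\mathcal O(M)$ is unbounded near every boundary point. This applies in particular if the center of $G$ has positive dimension.
\end{theorem}

\begin{proof}
Take $U$ and $W$ from Lemma \ref{peak}, and shrink $W$ as in the hypothesis. Let $\eta=k\ell\in\hat A$ with $\ell\in W$ and $k$ large. Lemma \ref{freq} gives $Q_\eta(v)\ge\|v\|^2$ on $(0,1)$-forms. Lemma \ref{count} with $r=0$ shows that a nonzero $f\in F_{\eta,0}$ satisfies $\|f-\Pi_\eta f\|\le\|\dbar f\|\le\frac12\|f\|$. Hence $\|\Pi_\eta1_U\|\ge1/2$, and Lemma \ref{baire} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
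There are three cases.

{\it The group is not expanding.} Then $B$ has eigenvectors $e_+,e_-\in\fa_\C$ whose eigenvalues have positive and nonpositive real part, respectively. For $\pm\tau\ge0$ we have $|\langle\ell^{g_\tau},e_\pm\rangle|\ge|\langle\ell,e_\pm\rangle|$. Hence
\[\inf_g|\ell^g|\ge c\min\big(|\langle\ell,e_+\rangle|,|\langle\ell,e_-\rangle|\big).\]
The right side is continuous and is positive on a dense set, so Theorem \ref{gap} applies.

{\it The group is expanding and $n>m$.} We verify the hypothesis of Lemma \ref{baire}. It is $G$-invariant, so we may work at a boundary point where $t>0$. Take $U\subset\{t>0\}$ and $W$ from Lemma \ref{peak}, and shrink $W$ so that $0\notin\overline W$. Choose $s>0$ outside $\Sigma$ and a smooth $\beta(t)\le0$ with $\beta=st$ for $t\le-1$ and $\beta=0$ for $t\ge0$. Let $\lambda$ and $r$ be given by Theorem \ref{unif}. Since $n>m$, we can fix $d$ with $\binom{n-m+d}{d}>r$.

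Let $\eta'=k\ell$ with $\ell\in W$ and $k$ large. Then $\eta'=\eta^{g_\tau}$ for some $\eta\in S$ and $\tau\ge0$. The space $g_{-\tau}^*F_{\eta',d}\subset L^2_\eta$ has dimension greater than $r$, and its elements are supported where $\beta=0$. It contains a function $f\ne0$ orthogonal to the space $E$ of Lemma \ref{count}. So there is an $f_1\in\ker\dbar_{\eta,\beta}$ with
\[\|f-f_1\|\le\lambda^{-1/2}\|\dbar f\|\le\lambda^{-1/2}C_de^{-\epsilon k}\|f\|\le\tfrac12\|f\|.\]
The function $e^\beta f_1$ is holomorphic. Since $\beta\le0$ and $e^\beta f=f$, it lies in $L^2_\eta$ and $\|f-e^\beta f_1\|\le\frac12\|f\|$. Pulling back by $g_\tau$, we obtain $\|\Pi_{\eta'}1_U\|\ge1/2$, as required.

{\it The group is expanding and $n=m$.} Let $M_0\subset\bar M$ be the invariant open set on which the $(1,0)$-parts of a basis of $\fa$ are independent. It contains $bM$ by Lemma \ref{real}, so its complement is a proper analytic subset of $M$. On $M_0$ define a holomorphic map $z$ with values in $\fa_\C\cong\C^n$ by the condition that, at each point $x$, the vector $T^{1,0}$ is the $(1,0)$-vector corresponding to $Bz(x)\in\fa_\C$. Because ${\rm Ad}(\exp\xi)T=T-B\xi$ and ${\rm Ad}(g_\tau)T=T$, we have
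\begin{equation}\label{dev}
z(\exp\xi\cdot x)=z(x)+\xi\quad(\xi\in\fa),\qquad z(g_\tau x)=e^{\tau B}z(x).
\end{equation}
Let $f\in L^2_\eta$ be holomorphic. Then $fe^{-i\langle\eta,z\rangle}$ is holomorphic on $M_0\cap M$ and is annihilated by $\fa$, so it is a constant $c$. By \eqref{dev}, $f(g_\tau x)\to c$ as $\tau\to-\infty$ for every $x\in M_0\cap M$. As $d\nu=e^{-bt}dt\,dx$ with $b>0$, square-integrability forces $c=0$. Thus $\Pi_\eta=0$ for all $\eta$, and $L^2\mathcal O(M)=\{0\}$.
\end{proof}

\section{The Levi Problem on Tubes}

We recall two facts about a tube $\R^n+i\Omega$. First, it is strongly pseudoconvex at a smooth boundary point exactly when $\Omega$ is strongly convex at the corresponding point. Second, Bochner's theorem \cite[Theorem 2.5.10]{H} says that if $\Omega\subset\R^n$ is open and connected, then every holomorphic function on the tube extends to the tube over the convex hull of $\Omega$.

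\begin{proof}[Proof of Theorem \ref{fail}]
Let $D$ be the group of matrices ${\rm diag}(\lambda_1,\dots,\lambda_n)$ with positive entries and $\lambda_n^n=\lambda_1\cdots\lambda_{n-1}$. On each open orthant of $\R^n$ it preserves the function
\[h(y)=|y_n|\,|y_1\cdots y_{n-1}|^{-1/n}.\]
Let $O_1$ be the positive orthant. Define orthants $O_2,\dots,O_{2n}$ by changing, one after another, the signs of the coordinates with numbers
\[n,\ 1,\ n,\ 2,\ \dots,\ n,\ n-1,\ n.\]
These $2n$ orthants are distinct. Let $F_k$ be the open facet between $O_k$ and $O_{k+1}$, and put
\[\tilde\Omega=O_1\cup F_1\cup O_2\cup\dots\cup F_{2n-1}\cup O_{2n}.\]
This is a connected open subset of $\R^n$. Let $\Omega$ be obtained from it by deleting the points of $O_1\cup O_{2n}$ at which $h\ge1$. We take
\[M=\R^n+i\Omega,\qquad\tilde M=\R^n+i\tilde\Omega,\qquad G=\R^n\rtimes D,\]
where $G$ acts by real affine maps. The sets $\bar M$ and $bM$ are formed in $\tilde M$.

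Let $y_j$ be the coordinate which vanishes on $F_k$. The group $D$ acts simply transitively on the moduli of the other $n-1$ coordinates. The function ${\rm sgn}(y_j)\,h$ if $j=n$, or ${\rm sgn}(y_j)\,h^{-n}$ if $j<n$, is a smooth invariant coordinate across $F_k$. Hence $O_k\cup F_k\cup O_{k+1}\cong D\times\R$ equivariantly. For $1<k<2n$, one of the facets $F_{k-1},F_k$ is attached to $O_k$ at $h=0$ and the other at $h=\infty$. So $\tilde\Omega/D$ is a line, made of $2n$ consecutive open intervals and the points separating them, and $\tilde\Omega$ is a principal $D$-bundle over it. It follows that $G$ acts freely and properly on $\tilde M$ and that $\bar M/G$ is a compact interval.

In $O_1$ and in $O_{2n}$ the set $\Omega$ is given by $|y_n|<|y_1\cdots y_{n-1}|^{1/n}$. The right side has negative definite Hessian, because its exponents are positive and their sum is less than $1$. So $bM$ is strongly pseudoconvex.

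Let $\sum c_jy_j$ be bounded above on $\Omega$. The set $\Omega$ contains $O_2$, where $y_1,\dots,y_{n-1}>0$, and it contains $O_{2n-1}$, where $y_1,\dots,y_{n-1}<0$. Hence $c_j=0$ for $j<n$. The coordinate $y_n$ is unbounded below on $O_2$ and unbounded above on $O_1\cap\Omega$, so $c_n=0$ as well. Thus the convex hull of $\Omega$ is $\R^n$. By Bochner's theorem every $f\in\mathcal O(M)$ extends to an entire function. If $f$ omits a value $c$, so does its extension, since $1/(f-c)$ extends too. A bounded $f$ is therefore constant by Liouville's theorem.
\end{proof}

\begin{rem}{\rm For $n=2$ the example is $M=\{z\in\C^2\mid\im z_2<|\im z_1|^{1/2}\}$. Pseudoconvexity in $\C^2$ fails only along $\R^2$, which is at infinite distance in the invariant metric.}\end{rem}

\begin{proof}[Proof of Corollary \ref{quot}]
Let $\gamma={\rm diag}(2^n,\dots,2^n,2^{n-1})\in D$ and $M'=M/\langle\gamma\rangle$, with the metric induced by an invariant one. The $G$-bundle $\bar M$ is trivial, so there is a smooth function $t$ with $t(gx)=t(x)+\log\det g$, where $\det$ refers to the linear part. Its gradient is invariant and hence bounded. So the nontrivial powers of $\gamma$ move all points by at least a fixed distance. Thus $M'$ inherits from $M$ its bounded geometry, its uniform strong pseudoconvexity and the bound on the distance to the boundary. A holomorphic function on $M'$ gives an entire function $F$ with $F\circ\gamma=F$. Then $F(z)=\lim_kF(\gamma^{-k}z)=F(0)$.
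\end{proof}

It remains to classify the exceptional surfaces. Let $\alpha>1$ and $c>0$, and let $j\ge1$ be an integer. In the universal cover of $\R^2\setminus\{0\}$, start from a lift of the curve $y_2=y_1^\alpha$, $y_1>0$. Move counterclockwise until the $y_2$-axis has been crossed $j$ times, and stop at the curve $|y_2|=c|y_1|^\alpha$ in the quadrant just entered. Let $\Omega(\alpha,c,j)$ be the open region swept out, and put
\[M(\alpha,c,j)=\R^2\times\Omega(\alpha,c,j),\]
with the complex structure defined by $z=x+iy$. Real translations and the maps ${\rm diag}(e^\tau,e^{\alpha\tau})$ make it a strongly pseudoconvex $G$-manifold with $G=\R^2\rtimes\R$.

\begin{proof}[Proof of Theorem \ref{surf}]
Since $G$ acts freely on $bM$, we have $\dim G\le3$. So $A$ is unimodular and connected of dimension at most $2$, and is therefore abelian. By Theorem \ref{main} we need only consider the case in which $G$ is expanding and $m=2$. Then $L^2\mathcal O(M)=\{0\}$ and $X$ is an interval.

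The complement of $M_0$ is an invariant proper analytic subset of $M$. It is empty, because the orbits have real dimension $3$. By \eqref{dev}, $z$ is a local biholomorphism, $\bar M\cong\R^2\times Y$, and $y=\im z$ is a local diffeomorphism $Y\to\R^2$ which takes $g_\tau$ to $e^{\tau B}$. It omits $0$, since $T$ has no zeros on $Y$. The orbit space of $e^{\tau B}$ in $\R^2\setminus\{0\}$ is a circle, and $X$ is immersed in it. Hence $Y$ is the region between two orbits in the universal cover of $\R^2\setminus\{0\}$.

Orient these two orbits by the flow. The region lies to the left of one and to the right of the other. By strong convexity their curvatures are nonzero and have opposite signs. The curvature of the orbit through $y$ has the sign of
\[\det(By,B^2y)=\det B\,\det(y,By).\]
So the quadratic form $\det(y,By)$ is indefinite, and $B$ has two distinct real eigenvalues. After rescaling $T$ and changing the basis, $B={\rm diag}(1,\alpha)$ with $\alpha>1$. The curved orbits are the curves $|y_2|=c|y_1|^\alpha$ in the four quadrants, and the convex side of each faces the $y_2$-axis. A diagonal change of basis moves one boundary orbit to $y_2=y_1^\alpha$, $y_1>0$. The region then extends counterclockwise from it and must reach the other boundary orbit from the side of the $y_2$-axis. Thus $M\cong M(\alpha,c,j)$.

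If $j=1$, the base is the region above the graph of a convex function. If $j\ge2$, let $\Omega_0$ be the part of the base lying before the second crossing of the $y_2$-axis. It projects injectively onto a domain containing $\{y_1<0\}$ and $\{y_1\ge0,\ y_2>y_1^\alpha\}$, whose convex hull is $\R^2$. By Bochner's theorem, any $f\in\mathcal O(M)$ agrees over $\Omega_0$ with $F\circ z$ for an entire $F$. Since $M$ is connected, $f=F\circ z$ everywhere.
\end{proof}

\begin{rem}{\rm The example of \cite{GHS} is Stein, so it is one of the tubes with $j=1$. The surface of Theorem \ref{fail} is $M(2,1,2)$, after a linear change of coordinates. For $j\ge3$ the map $z$ is not injective, so holomorphic functions do not even separate the points of $M(\alpha,c,j)$.}\end{rem}

\end{document}
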